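\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\CR}{{\cal C}_R}
\newcommand{\y}{\mathbf y}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\KA}{K_{\rm Airy}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf\boldmath #1}\end{center}}
\newcommand{\state}[1]{\medskip\noindent{\bf #1}.\ }
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\bf\large A Short Proof of the Tracy--Widom Theorems\\
for ASEP with Step Bernoulli Initial Condition}\end{center}

\begin{abstract}
We give a self-contained proof of the Fredholm determinant formula of Tracy and
Widom for ASEP with step Bernoulli initial condition, and of the limit laws they
deduced from it. The coefficients of the determinant are deformed factorial
moments of the current, which we find from a three-term identity and a
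contraction argument. A Taylor expansion of the kernel then reduces the limit
laws to the asymptotics of a finite determinant.
\end{abstract}

\sect{I. Introduction and Statement of Results}

In the asymmetric simple exclusion process (ASEP) on $\Z$, each particle jumps
one step to the right at rate $p$ and one step to the left at rate $q=1-p$,
jumps to occupied sites being suppressed. At time zero the sites $x\le0$ are
empty, and the sites $x\ge1$ are occupied independently with probability
$\rho\in(0,1]$. The three theorems below are due to Tracy and Widom \cite{TW4}.
Our purpose is to prove them more simply.

Write $x_m(t)$ for the position at time $t$ of the $m$th particle, counted from
the left, and $N(x,t)$ for the number of particles in $(-\infty,x]$. Thus
$x_m(t)\le x$ if and only if $N(x,t)\ge m$. With $q\neq 0$, set
\[\tau=p/q,\qquad \kappa=1-\rho+\rho\tau,\qquad
\varepsilon(\xi)=p\,\xi^{-1}+q\,\xi-1.\]
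Let $K$ be the operator with kernel
\begin{equation}\label{K}
K(\xi,\xi')=\frac{q\,\xi^x\,e^{\varepsilon(\xi)t}}{p+q\xi\xi'-\xi}\;
\frac{\rho\,(\xi-\tau)}{\xi-\kappa}
\end{equation}
on the circle $\CR=\{|\xi|=R\}$, where $R$ is such that neither denominator
vanishes for $|\xi|,|\xi'|\ge R$.\footnote{Every contour integration includes
the factor $1/2\pi i$. Closed contours run counterclockwise if nothing else is
said. Fredholm determinants are defined by their series.}

\state{Theorem 1} If $p,q\ne0$, then
\begin{equation}\label{P}
\PP(x_m(t)\le x)=\int\frac{\det(I-\lambda K)}
{\prod_{n=0}^{m-1}(1-\lambda\tau^n)}\,\frac{d\lambda}{\lambda},
\end{equation}
where the contour surrounds $0$ and $1,\tau^{-1},\ldots,\tau^{1-m}$.
\medskip

For the limit laws, let $G$ be the standard normal distribution function. Let
$F_2(s)$ and $F_1(s)^2$ be the determinants on $(s,\infty)$ of $I$ minus the
kernels
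\[\KA(x,y)=\int_0^\infty\Ai(x+z)\,\Ai(y+z)\,dz
\quad\text{and}\quad \KA(x,y)+\Ai(x)\int_{-\infty}^y\Ai(z)\,dz,\]
respectively. Put $\gamma=q-p$, $\sigma=m/t$, and
\[c_1=2\sqrt\sigma-1,\qquad c_2=\sigma^{-1/6}(1-\sqrt\sigma)^{2/3},\]
\[c_1'=\sigma/\rho+\rho-1,\qquad
c_2'=\rho^{-1}\big((1-\rho)(\sigma-\rho^2)\big)^{1/2}.\]

\state{Theorem 2} Suppose $0\le p<q$. As $t\to\infty$,
\[\begin{array}{lll}
\text{(i)}&\PP\big(x_m(t/\gamma)\le c_1t+s\,c_2\,t^{1/3}\big)\to F_2(s)
 &\text{if }0<\sigma<\rho^2,\\[1ex]
\text{(ii)}&\PP\big(x_m(t/\gamma)\le c_1t+s\,c_2\,t^{1/3}\big)\to F_1(s)^2
 &\text{if }\sigma=\rho^2+o(t^{-1/3}),\ \rho<1,\\[1ex]
\text{(iii)}&\PP\big(x_m(t/\gamma)\le c_1't+s\,c_2'\,t^{1/2}\big)\to G(s)
 &\text{if }\sigma>\rho^2,\ \rho<1.
\end{array}\]
The convergence is uniform for bounded $s$ and, in (i) and (iii), for $\sigma$
in compact subsets of the stated range.
\medskip

For the current put $v=x/t$ and
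\[a_1=(1+v)^2/4,\qquad a_2=2^{-4/3}(1-v^2)^{2/3},\]
\[a_1'=\rho v+\rho(1-\rho),\qquad
a_2'=\big(\rho(1-\rho)(v+1-2\rho)\big)^{1/2}.\]

\state{Theorem 3} Suppose $0\le p<q$, and write $N=N(x,t/\gamma)$. As
$t\to\infty$,
\[\begin{array}{lll}
\text{(i)}&\PP\big(N\le a_1t+s\,a_2\,t^{1/3}\big)\to1-F_2(-s)
 &\text{if }-1<v<2\rho-1,\\[1ex]
\text{(ii)}&\PP\big(N\le a_1t+s\,a_2\,t^{1/3}\big)\to1-F_1(-s)^2
 &\text{if }v=2\rho-1+o(t^{-1/3}),\ \rho<1,\\[1ex]
\text{(iii)}&\PP\big(N\le a_1't+s\,a_2'\,t^{1/2}\big)\to1-G(-s)
 &\text{if }v>2\rho-1,\ \rho<1.
\end{array}\]
The uniformity is as in Theorem 2, with $v$ in place of $\sigma$.
\medskip

The original proof of Theorem 1 averages a Bethe ansatz formula from \cite{TW1}
over initial configurations and applies a new combinatorial identity. The
simplest proof known to us is that of Borodin, Corwin and Sasamoto \cite{BCS}
for $p<q$, which builds on \cite{S,IS} and is surveyed in \cite{C}. It solves the
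equations given by Sch\"utz's duality, sums the solution over the positions of
the dual particles to get nested contour integrals for $\E\,\tau^{kN}$, and then
moves the contours together while keeping track of the residues.

The proof in \S\S II--III has no sum over positions, no nested contours, and no
need for $p<q$. We compute the $\tau$-factorial moments of $N$, which are
themselves the coefficients of $\det(I-\lambda K)$. The form of the integral in
\S II, and the check that it satisfies the evolution equation and boundary
condition, come from \cite{BCS}. The observables occur in work of Borodin and
Petrov \cite{BP} on vertex models. Borodin and Corwin \cite{BC2} computed them by
duality for the step initial condition at distinct sites, and referred to vertex
models for coinciding sites, which is the case needed here. What we add is the
remark that the boundary condition holds configuration by configuration and is a
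contraction in a weighted norm. One estimate in that norm takes care of the
coinciding sites, the Bernoulli initial data, and uniqueness.

Theorem 2 was obtained in \cite{TW4} from the operator transformations of
\cite{TW3}, and again by Aggarwal and Borodin \cite{AB} from a Mellin--Barnes
kernel. For $p=0$ see \cite{BAC}. In \S IV we use instead the idea of Borodin
\cite{B} and Borodin and Olshanski \cite{BO} of comparing $N$ with a
determinantal process. They reach this process through the six-vertex model, in
\cite{BO} for ASEP with $\rho=1$; see also \cite[Appendix B]{AB}. We get it for
every $\rho$ by expanding (\ref{K}) in a Taylor series. What remains, in \S V, is
a saddle point computation of the kind in \cite{BBP}. No result from any of these
papers is assumed.

\sect{II. The Factorial Moments}

In this section and the next, $p,q>0$. Increasing $R$ changes no term of the
Fredholm series, by Cauchy's theorem, so we take $R\ge4/q$. For $n\in\Z$ let
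$[n]=(1-\tau^n)/(1-\tau)$, with $[n]=n$ when $\tau=1$. The identity behind the
proof is
\begin{equation}\label{three}
p\,[n-1]+q\,[n+1]=[n].
\end{equation}

Let $W_k$ be the set of $\y\in\Z^k$ with $y_1\le\cdots\le y_k$. Write
$|\y|=y_1+\cdots+y_k$, and let $e_i$ be the $i$th unit vector. Define
\[M_k(\y,t)=\E\prod_{i=1}^k\big[N(y_i,t)-i+1\big],\]
\[I_k(\y,t)=\int_{\CR^k}\prod_{i<j}S(\xi_i,\xi_j)\;\prod_i
\frac{\rho\,\xi_i^{y_i}\,e^{\varepsilon(\xi_i)t}}{(\xi_i-1)(\xi_i-\kappa)}\,d\xi_i,
\qquad S(\xi,\xi')=\frac{q\,(\xi-\xi')}{p+q\xi\xi'-\xi'},\]
and $M_0=I_0=1$. Note that $S(\xi,1)=1$ and $S(1,\xi)=\tau^{-1}$.

\state{Lemma 1} $M_k=I_k$ on $W_k$ for all $t\ge0$.

\state{Proof} We show that both $u_k=M_k$ and $u_k=I_k$ have the following
properties on $W_k$, and that these determine $u_k$.
\begin{itemize}
\item[(a)] $R^{-|\y|}\,u_k(\y,t)$ is bounded when $t$ is bounded.
\item[(b)] If $y_1<\cdots<y_k$, then
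\[\partial_tu_k(\y)=\sum_i\big(p\,u_k(\y-e_i)+q\,u_k(\y+e_i)-u_k(\y)\big).\]
\item[(c)] If $y_i=y_{i+1}$ and $\y-e_i\in W_k$, then
\[q\,u_k(\y)=u_k(\y-e_i)-p\,u_k(\y-e_i-e_{i+1}).\]
\item[(d)] At $t=0$ we have $u_k(\y)=0$ if $y_1\le0$, while if
$0<y_1<\cdots<y_k$, then
\[u_k(\y)=\kappa\,u_k(\y-e_k)+\rho\,u_{k-1}(y_1,\ldots,y_{k-1}).\]
\end{itemize}

{\it The moments.} The number $\nu$ of left jumps made by the first particle up
to time $t$ is Poisson, and $N(y)\le\max(y+\nu,0)$ throughout $[0,t]$. The
product defining $M_k$ vanishes unless $N(y_i)\ge i$ for all $i$, since
$N(y_i)=i-1$ at the first $i$ for which this fails. As $[n]\le R^n$, the product
lies between $0$ and $R^{|\y|+k\nu}$. This gives (a) and justifies the use of the
generator.

A jump across the bond $(y,y+1)$ changes $N(y)$ and no other value of $N$. For
any integer $c$, the generator takes $[N(y)-c]$ to
\[p\,[N(y-1)-c]+q\,[N(y+1)-c]-[N(y)-c].\]
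Indeed, if just one of $y,\,y+1$ is occupied, this is the jump rate times the
increment. If neither is occupied it is zero, and if both are it is zero by
(\ref{three}). For distinct $y_i$ each jump affects at most one factor, and (b)
follows.

Property (c) holds before taking expectations. With $n=N(y_i-1)-i+1$ and
$n'=N(y_i)-i+1$, it reduces to
\[q\,[n'][n'-1]=[n][n'-1]-p\,[n][n-1].\]
For $n'=n$ this is $p+q=1$, and for $n'=n+1$ it follows from (\ref{three}).
For (d), the first part is clear. For the second, condition on the sites to the
left of $y_k$ and use $(1-\rho)[n]+\rho[n+1]=\kappa[n]+\rho$.

{\it The integrals.} Property (a) is clear, and (b) is the definition of
$\varepsilon$. The difference of the two sides of (c) contains the factor
$p+q\xi_i\xi_{i+1}-\xi_{i+1}$. This cancels the denominator of
$S(\xi_i,\xi_{i+1})$ and leaves an integrand antisymmetric in $\xi_i,\xi_{i+1}$,
whose integral is zero.

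Let $t=0$. If $y_1\le0$, the integrand is analytic in $\xi_1$ outside $\CR$ and
is $O(\xi_1^{-2})$, so $I_k=0$. If $0<y_1<\cdots<y_k$, the part of the integrand
of $I_k(\y)-\kappa I_k(\y-e_k)$ containing $\xi_k$ is
\[\frac{\rho\,\xi_k^{y_k-1}}{\xi_k-1}\prod_{j<k}S(\xi_j,\xi_k).\]
Its residue at $\xi_k=1$ is $\rho$, which yields $\rho\,I_{k-1}$. We may assume
that $\xi_1,\ldots,\xi_{k-1}$ are distinct. The other poles are then simple, at
$\hat\xi_i=p/(1-q\xi_i)$ for $i<k$, with residues
\[\frac{\rho\,\hat\xi_i^{\,y_k-1}}{\hat\xi_i-1}\;
\frac{q\,(\xi_i-\hat\xi_i)}{q\xi_i-1}\;
\prod_{j\ne i,k}\frac{\xi_j-\hat\xi_i}{\hat\xi_i\,(\xi_j-\xi_i)}.\]
The factors $\xi_j-\xi_i$ cancel against numerators in the rest of the
integrand. So this residue contributes a function of $\xi_i$ which is analytic on
and outside $\CR$ and is $O(\xi_i^{y_i-y_k-1})=O(\xi_i^{-2})$. Its integral
vanishes, and (d) is proved.\footnote{Residues of this kind are disposed of in
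the same way in \cite{TW1}.}

{\it Uniqueness.} Assume $M_{k-1}=I_{k-1}$, and let
\[d=M_k-I_k,\qquad \|d(t)\|=\sup_{\y\in W_k}R^{-|\y|}\,|d(\y,t)|.\]
By (a) this norm is bounded for bounded $t$. If $\y$ has two equal coordinates,
apply (c) with the least $i$ for which $y_i=y_{i+1}$. This gives
\[R^{-|\y|}\,|d(\y,t)|\le\frac2{qR}\,\|d(t)\|\le\frac12\,\|d(t)\|,\]
so the supremum is unchanged if we restrict it to strictly increasing $\y$. For
these, (d) gives $\|d(0)\|\le(\kappa/R)\,\|d(0)\|$, whence $d(0)=0$. Then (b)
gives $\|d(t)\|\le k(R+1)\int_0^t\|d(t')\|\,dt'$, and $d=0$ by Gronwall's
inequality. \hfill$\Box$

\sect{III. The Fredholm Determinant}

Take $y_1=\cdots=y_k=x$ in Lemma 1 and symmetrize the integrand. This step is
standard (see \cite[Proposition 3.2.2]{BC1}), and it uses two classical formulas.
The first is
\begin{equation}\label{sym}
\sum_{\pi\in\mathbb S_k}\,\prod_{i>j}S(\xi_{\pi(i)},\xi_{\pi(j)})^{-1}
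=[k]!:=[1][2]\cdots[k].
\end{equation}
The left side times $\prod_{i<j}(\xi_i-\xi_j)$ is an antisymmetric polynomial of
degree less than $k$ in each variable, so the left side is constant. Setting
$\xi_k=1$ shows that it equals $1+\tau+\cdots+\tau^{k-1}$ times the constant for
$k-1$.

For the second, suppose $\tau\ne1$ and let $\eta=(\xi-1)/(\xi-\tau)$. Then
\begin{equation}\label{eta}
\frac q{p+q\xi\xi'-\xi}=\frac{1-\tau}{(\xi-\tau)(\xi'-\tau)(\eta'-\tau\eta)},
\qquad S(\xi,\xi')=\frac{\eta-\eta'}{\eta-\tau\eta'},
\end{equation}
so Cauchy's evaluation of $\det\big((\eta_j-\tau\eta_i)^{-1}\big)$ becomes, as in
\cite{TW2},
\begin{equation}\label{cauchy}
\det\Big(\frac q{p+q\xi_i\xi_j-\xi_i}\Big)=\tau^{k(k-1)/2}\prod_{i\ne j}
S(\xi_i,\xi_j)\,\prod_i\frac1{(\xi_i-1)(\xi_i-\tau)}.
\end{equation}
By continuity this holds also for $\tau=1$.

By (\ref{sym}) we may replace $\prod_{i<j}S(\xi_i,\xi_j)$ in $I_k$ by
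$([k]!/k!)\prod_{i\ne j}S(\xi_i,\xi_j)$. With $N=N(x,t)$, Lemma 1 and
(\ref{cauchy}) then give
\[\tau^{k(k-1)/2}\;\E\,\frac{[N][N-1]\cdots[N-k+1]}{[k]!}
=\frac1{k!}\int_{\CR^k}\det\big(K(\xi_i,\xi_j)\big)\,d\xi_1\cdots d\xi_k.\]
Multiply by $(-\lambda)^k$ and sum over $k\ge0$. The $\tau$-binomial theorem
yields
\begin{equation}\label{main}
\E\prod_{n=0}^{N-1}(1-\lambda\tau^n)=\det(I-\lambda K).
\end{equation}
The interchange of sum and expectation is valid for $\lambda<0$, where all terms
are nonnegative, and hence for all $\lambda$ by domination.

Substitute (\ref{main}) into the right side of (\ref{P}) and integrate first. If
$N\ge m$, the quotient of the two products is a polynomial equal to 1 at
$\lambda=0$, and the integral is 1. If $N<m$, the integrand is $O(\lambda^{-2})$
at infinity, and the integral is 0. This proves Theorem 1.

\sect{IV. Reduction to a Finite Determinant}

From now on $p<q$, $t>0$, and $N=N(x,t/\gamma)$. Set $\alpha=(1-\rho)/\rho$ and
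\[g(z)=(1-z)^{-x}\,e^{tz/(1-z)}\prod_{n=0}^\infty(1+\alpha\tau^nz)^{-1},\]
with $\tau^0=1$ also when $p=0$. Observe that $1/g$ is analytic in the unit
disc. With $C_0$ and $C_1$ small circles around 0 and 1, define
\[Q(i,j)=\int_{C_1}\int_{C_0}\frac{g(z)}{g(w)}\,\frac{z^j\,w^{-i-1}}{w-z}\,dw\,dz
\qquad(i,j\ge0).\]
Write $Q_T$ for the principal submatrix indexed by a finite set $T$, and let
$D_m=\det Q_{\{0,\ldots,m-1\}}$. We shall see that $\PP(N\ge m)$ may be replaced
by $D_m$.

\state{Lemma 2} There is a random set $Y\subset\{0,1,2,\ldots\}$ such that
$\PP(T\subset Y)=\det Q_T$ for every finite $T$.

\state{Proof} Replace $e^{tz/(1-z)}$ in $g$ by
$\big((1-\theta z)/(1-z)\big)^r$, where $r>\max(t,-x)$ is an integer and
$\theta=1-t/r$. As $r\to\infty$ the entries of the new matrix converge to those
of the old one. The space of subsets is compact, so it is enough to treat the new
matrix.\footnote{The measure we find is a Schur measure \cite{O}.} Now
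\[1/g(z)=(1-z)^L\chi(z),\qquad L=x+r,\qquad
\chi(z)=(1-\theta z)^{-r}\prod_n(1+\alpha\tau^nz).\]
The $z$-integral in $Q$ takes the principal part of $g(z)z^j$ at 1. Hence
\[\sum_iQ(i,j)\,w^i=\chi(w)\,P_j(w),\]
where $P_j$ is the Taylor polynomial of degree $L-1$ of $w^j/\chi(w)$ at $w=1$.

Let $U$ be the $\infty\times L$ matrix whose columns are the Maclaurin
coefficients of $w^l\chi(w)$, $0\le l<L$. Let $V$ be the $L\times\infty$ matrix
with entries $V(l,n)=\binom nl$. The last formula shows that $Q=UP$ for some
matrix $P$. It also shows that $VQ=V$, because $\chi P_j-w^j$ has a zero of order
at least $L$ at 1. Since $V$ has rank $L$, it follows that $VU$ is invertible and
$Q=U(VU)^{-1}V$. So if $f$ is diagonal with finitely many nonzero entries, the
Cauchy--Binet formula gives
\[\det(I+fQ)=\frac{\det V(I+f)U}{\det VU}
=\sum_{|Y|=L}\frac{\det V^Y\,\det U^Y}{\det VU}\,\prod_{n\in Y}(1+f_n),\]
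where $V^Y$ and $U^Y$ are formed from the columns and rows in $Y$.

Here $\det V^Y$ is a positive multiple of a Vandermonde determinant, so it is
positive. Also $\det U^Y\ge0$. Indeed, multiplication of power series by
$1+\alpha\tau^nz$ or by $(1-\theta z)^{-1}$ is given by a product (possibly
infinite) of bidiagonal matrices with nonnegative entries, and all minors of such
a product are nonnegative. The coefficients in the sum are therefore
probabilities, and we compare coefficients of $\prod_{n\in T}f_n$. \hfill$\Box$

\state{Lemma 3} For integers $l\ge0$ and $m>2l$, with
$\delta=\tau^{l+1/2}/(1-\tau)$,
\[D_{m+2l}-2\delta\ \le\ \PP(N\ge m)\ \le\ D_{m-2l}+2\delta.\]

\state{Proof} Let $p>0$, and replace $t$ by $t/\gamma$ in (\ref{K}). In the
variable $\eta$ of (\ref{eta}) we have
\[\xi=\frac{1-\tau\eta}{1-\eta},\qquad
\frac{\varepsilon(\xi)}\gamma=\frac1{1-\eta}-\frac1{1-\tau\eta},\qquad
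\frac{\xi-\kappa}{\rho\,(\xi-\tau)}=1+\alpha\eta,\qquad
d\eta=\frac{(1-\tau)\,d\xi}{(\xi-\tau)^2},\]
and for large $R$ the circle $\CR$ becomes $C_1$ described clockwise. So after
conjugation by $\xi-\tau$, the operator $K$ has kernel on $C_1$
\[\frac{g(\eta)}{g(\tau\eta)\,(\tau\eta-\eta')}
=\sum_{i\ge0}\tau^i\eta^i\,g(\eta)\int_{C_0}\frac{w^{-i-1}\,dw}{g(w)\,(w-\eta')}.\]
This is the Taylor series of $1/\big(g(w)(w-\eta')\big)$ evaluated at
$w=\tau\eta$, and it converges geometrically if $C_1$ is small. By the
Cauchy--Binet formula and its integral form, applied to each term of the Fredholm
series,
\[\det(I-\lambda K)=\sum_T\det Q_T\prod_{n\in T}(-\lambda\tau^n)
=\E\prod_{n\in Y}(1-\lambda\tau^n).\]
Combine this with (\ref{main}), take $\lambda=-\tau^{1/2-m}$, and divide by
$\prod_{n\ge0}(1-\lambda\tau^n)$. With $Y^c$ the complement of $Y$ in
$\{0,1,2,\ldots\}$, we get
\[\E\,\Phi_m(\{N,N+1,\ldots\})=\E\,\Phi_m(Y^c),\qquad
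\Phi_m(X)=\prod_{n\in X}\frac1{1+\tau^{n-m+1/2}}.\]
For any set $X$ we have $0\le\Phi_m(X)\le1$. Moreover $\Phi_m(X)\ge1-\delta$ if
$\min X\ge m+l$, and $\Phi_m(X)\le\delta$ if $\min X<m-l$. Since
$\PP(\min Y^c\ge m)=D_m$, using these bounds for $\Phi_{m+l}$ and $\Phi_{m-l}$
gives the two inequalities.

The case $p=0$ follows by letting $p\to0$. The $D_m$ are clearly continuous in
$p$. To see that the law of $N$ is too, give each bond a Poisson clock of rate
one, and let a uniform mark at each ring decide, by comparison with $p$, the
direction of the attempted jump. Almost surely only finitely many rings can
affect $N$, so $N$ converges almost surely. \hfill$\Box$

\sect{V. Asymptotics}

Let $t\to\infty$ along a sequence on which $\sigma$ has a limit in the range of
case (i) or (iii) of Theorem 2, or satisfies the condition of case (ii). Suppose
that
\[x=c_1t+(s+o(1))\,c_2\,t^{1/3}\ \ \text{in (i), (ii)},\qquad
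x=c_1't+(s+o(1))\,c_2'\,t^{1/2}\ \ \text{in (iii)}.\]
We show that $D_m$ has the asserted limit. The assumptions still hold when $m$ is
replaced by $m\pm2l$ with $l$ fixed. So Lemma 3, with $l\to\infty$ afterwards,
gives Theorem 2 along all such sequences, and this is the stated uniformity.

\medskip
{\it A kernel for $D_m$.} In the definition of $Q$, enlarge $C_1$ to a contour
$\Gamma$ that also encloses $C_0$ but none of the points $-1/(\alpha\tau^n)$. The
residue at $z=w$ shows that
\[\delta_{ij}-Q(i,j)=\int_{C_0}\frac{w^{-i-1}}{g(w)}
\left(\int_\Gamma\frac{g(z)\,z^j}{z-w}\,dz\right)dw.\]
For $i,j<m$ this is a product of two operators. Reversing their order and summing
over $j$, we find that $D_m$ is the determinant of $I$ minus the kernel
\[\int_\Gamma\frac{g(z)}{g(w')}\,\frac{(z/w')^m-1}{(z-w)(z-w')}\,dz
\qquad(w,w'\in C_0).\]
The term $-1$ may be dropped. For both parts of the kernel are analytic in $w$
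inside $C_0$, and the part coming from $-1$ is analytic there in $w'$ as well, so
every product containing it has trace zero.

Substitute $z=b/(b-1)$ and $w=a/(a-1)$, and conjugate by $a-1$. Then
$D_m=\det(I-J)$, where
\begin{equation}\label{J}
J(a,a')=\int_B\frac{\psi(b)}{\psi(a')}\,\frac{db}{(b-a)(b-a')}\qquad(a,a'\in A),
\end{equation}
\[\psi=\frac{\psi_0}\varphi,\qquad \psi_0(b)=b^m(1-b)^{x-m}e^{-tb},\qquad
\varphi(b)=\prod_{n\ge0}\frac{1-b/\rho_n}{1-b},\qquad
\rho_n=\frac1{1+\alpha\tau^n}.\]
By Cauchy's theorem $A$ may be any circle $|a|=r<\rho$, and $B$ any cycle outside
$A$ that winds once clockwise around 1 and each $\rho_n$, and not around 0. Note
that $\rho_0=\rho$. If $\rho<1$, the other $\rho_n$ lie in $[\rho_1,1]$, and
$\rho_1>\rho$.

\medskip
{\it Scaling.} Define
\[\begin{array}{ll}
\beta=\beta'=\sqrt\sigma,\quad h^3=\beta(1-\beta)/t&\text{in (i), (ii)},\\[1ex]
\beta=\rho,\quad\beta'=\sigma/\rho,\quad
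h^2=\beta(1-\beta)/\big((\beta'-\beta)\,t\big)&\text{in (iii)}.
\end{array}\]
In every case $m=\beta\beta't$ and $x=(\beta+\beta'-1)\,t+\Delta$, where
$\Delta=(1-\beta)(s+o(1))/h$. Therefore
\begin{equation}\label{dlog}
\frac{\psi_0'(b)}{\psi_0(b)}=\frac{t\,(b-\beta)(b-\beta')-\Delta\,b}{b\,(1-b)}.
\end{equation}
It follows that $\psi_0(\beta+hu)/\psi_0(\beta)$ tends locally uniformly to
$e^{u^3/3-su}$ in (i) and (ii), and to $e^{-u^2/2-su}$ in (iii). In (i),
$\varphi(\beta+hu)$ tends to a nonzero constant. In (ii) and (iii),
$\rho-\beta=o(h)$, so $\varphi(\beta+hu)/h$ tends to a nonzero multiple of $u$.
Constant factors in $\psi$ do not affect $J$, so we may normalize $\psi$ to make
$\psi(\beta+hu)$ converge to
\[\psi_\infty(u)=e^{u^3/3-su},\qquad u^{-1}e^{u^3/3-su},\qquad
u^{-1}e^{-u^2/2-su}\]
in the three cases, respectively.

\medskip
{\it Contours.} Take $A$ to be $|a|=\beta-h$. In (i), take $B$ to be
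$|1-b|=1-\beta-h$. In (ii), add to this the circle $|b-\beta|=h/2$. In (iii), let
$B$ consist of $|b-\beta|=h/2$ and a fixed loop $B'$ around $[\rho_1,1]$, chosen
below. On the circles $a=re^{i\theta}$ and $b=1-re^{i\theta}$ we have
\begin{equation}\label{circ}
\frac{d\log|\psi_0(a)|}{d\cos\theta}=r\Big(\frac{m-x}{|1-a|^2}-t\Big),\qquad
\frac{d\log|\psi_0(b)|}{d\cos\theta}=r\Big(t-\frac m{|b|^2}\Big).
\end{equation}
Below, $c$ and $C$ are positive constants independent of $t$. Since
$m-x=(1-\beta)(1-\beta')\,t+O(1/h)$ and $|1-a|\ge1-\beta+h$, the first derivative
is at most $-c/h^2$ on $A$ in all three cases. In (i) and (ii) the second is at
least $c/h^2$ on $|1-b|=1-\beta-h$, since there $|b|\ge\beta+h$.

To choose $B'$ in (iii), give $\beta'$ its limiting value, and consider
\[\Lambda(b)=\lim|\psi_0(b)|^{1/t}
=|b|^{\beta\beta'}\,|1-b|^{(1-\beta)(\beta'-1)}\,e^{-\re b}.\]
As in (\ref{dlog}), $\Lambda$ decreases strictly on $[\beta,\min(\beta',1))$. If
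$\beta'\ge1$, then $\Lambda$ extends continuously to $b=1$, and we let $B'$
closely surround $[\rho_1,1]$. If $\beta'<1$, then as in (\ref{circ}) the maximum
of $\Lambda$ on $|1-b|=1-\beta'$ is at $b=\beta'$. We then let $B'$ closely
surround the union of the disc $|1-b|\le1-\beta'$ and $[\rho_1,1]$. Either way
$\Lambda<\Lambda(\beta)$ on $B'$, so
$|\psi_0|\le e^{-ct}\,|\psi_0(\beta)|$ there.

As for $\varphi$, in (i) it is bounded on $A$ and bounded away from zero on $B$.
In (ii) and (iii) we have $|\varphi(a)|\le C|a-\rho|$ on $A$ and
$|\varphi(b)|\ge ch$ on $B$.

Now substitute $a=\beta+hw$ and $b=\beta+hu$, which preserves the form of
(\ref{J}). The estimates above show that on the contours
\[|\psi(a)|^{-1}\le Ce^{-c|w|^2},\qquad|\psi(b)|\le Ce^{-c|u|^2},\qquad
\re(u-w)\ge\tfrac12,\]
and that $B'$ contributes $o(1)$ to the integral over $B$. In particular the
rescaled kernel is bounded by $Ce^{-c|w'|^2}$. Parametrize the circles by arc
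length from their points nearest $\beta$. Hadamard's inequality and dominated
convergence then give $D_m\to\det(I-J_\infty)$, where
\[J_\infty(w,w')=\int_{B_\infty}\frac{\psi_\infty(u)}{\psi_\infty(w')}\,
\frac{du}{(u-w)(u-w')}\]
acts on the upward line $A_\infty=\{\re w=-1\}$. The contour $B_\infty$ is the
upward line $\re u=1$ in (i), the clockwise circle $|u|=1/2$ in (iii), and the
union of the two in (ii).

\medskip
{\it The limits.} In (i) and (ii) insert
$(u-w)^{-1}=\int_0^\infty e^{-y(u-w)}\,dy$. By Fubini's theorem the powers of
$J_\infty$ have the same traces as those of the kernel on $(0,\infty)$
\[\int_{B_\infty}\int_{A_\infty}\frac{\psi_\infty(u)}{\psi_\infty(w)}\,
\frac{e^{-yu+y'w}}{u-w}\,dw\,du,\]
so the two determinants agree. Recall that
\[\Ai(y)=\int_{\re u=1}e^{u^3/3-yu}\,du=\int_{\re w=-1}e^{-w^3/3+yw}\,dw.\]
In (i) the kernel is therefore $\KA(s+y,s+y')$, and the limit is $F_2(s)$. In
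(ii) use
\[\frac w{u\,(u-w)}=\frac1{u-w}-\frac1u.\]
The first term again gives $\KA(s+y,s+y')$, and the second gives
\[-\Ai(s+y')\Big(\int_{s+y}^\infty\Ai(z)\,dz-1\Big)
=\Ai(s+y')\int_{-\infty}^{s+y}\Ai(z)\,dz.\]
The sum is the transpose of the kernel defining $F_1(s)^2$.

In (iii) the residue at $u=0$ gives $J_\infty(w,w')=-w^{-1}e^{w'^2/2+sw'}$. This
has rank one, so the limit is
\[1+\int_{A_\infty}e^{w^2/2+sw}\,\frac{dw}w.\]
As a function of $s$, this has derivative $e^{-s^2/2}/\sqrt{2\pi}$ and tends to 1
at $+\infty$. It therefore equals $G(s)$, and Theorem 2 is proved.

\medskip
Theorem 3 follows by inversion, as in \cite{TW4}. In cases (i) and (ii) let
$m=\lfloor a_1t+s\,a_2\,t^{1/3}\rfloor+1$, so that the probability in question is
$1-\PP(x_m(t/\gamma)\le x)$. Then $\sigma=a_1+s\,a_2\,t^{-2/3}+O(t^{-1})$ is in
the corresponding range of Theorem 2. Since $2\sqrt{a_1}-1=v$ and
$a_2/\sqrt{a_1}=c_2+o(1)$, we have
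\[x=c_1t-(s+o(1))\,c_2\,t^{1/3}.\]
In case (iii) let $m=\lfloor a_1't+s\,a_2'\,t^{1/2}\rfloor+1$. Since
$a_1'/\rho+\rho-1=v$ and $a_2'/\rho=c_2'+o(1)$, we have
$x=c_1't-(s+o(1))\,c_2'\,t^{1/2}$. In each case Theorem 2, with its uniformity,
gives the result.

\end{document}
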